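\documentclass[12pt]{amsart}
\usepackage{amsmath,amssymb,amsthm}
\numberwithin{equation}{section}
\newtheorem{theorem}{Theorem}
\newtheorem{lemma}{Lemma}
\newtheorem{proposition}{Proposition}
\newtheorem{corol}{Corollary}
\newtheorem{remark}{Remark}
\newtheorem{theoA}{Theorem}
\renewcommand{\thetheoA}{\Alph{theoA}}
\newtheorem{lemA}[theoA]{Lemma}
\def\Z{\mathbb Z}\def\R{\mathbb R}\def\E{\mathbb E}\def\P{\mathbb P}\def\H{\mathbb H}
\def\cV{\mathcal V}\def\cF{\mathcal F}\def\cC{\mathcal C}\def\cK{\mathcal K}
\def\cU{\mathcal U}\def\cN{\mathcal N}\def\m{\mathsf m}\def\ii{\imath}

\begin{document}
\title[Critical coupling of $\H^{2|2}$ and Anderson with Cauchy potential]
{The critical coupling of the $\H^{2|2}$-model attached to the Anderson model with Cauchy potential}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Sabot attached to the Anderson model with Cauchy potential on $\Z^d$, at energy $E$ and disorder $\lambda$, an $\H^{2|2}$-model with non local conductances $rW$. For $d\ge3$ and every $(E,\lambda)$ we determine the critical value of $r$, up to a factor which depends only on $d$. In particular there are no exceptional energies in the band, and for fixed $r$ the transition takes place within $O(\lambda)$ of the band edges. This order is optimal. We also prove one direction of the conjectured relation between the two models, at the level of phases: there is a constant $r_1(d)$ such that the Anderson model is exponentially localized wherever the $\H^{2|2}$-model with conductances $r_1W$ is not delocalized.
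\end{abstract}
\maketitle

\section*{Introduction}
The $\H^{2|2}$-model is a supersymmetric toy model for the Anderson transition. With nearest neighbor conductances on $\Z^d$, it is localized when they are small \cite{DS} and, for $d\ge3$, delocalized when they are large \cite{DSZ}. It describes the Vertex Reinforced Jump Process (VRJP) \cite{ST}, and it is equivalent to a random Schr\"odinger operator \cite{STZ,SZ}.

Sabot \cite{S} proposed a quantitative link with the Anderson model. Let $(V_x)_{x\in\Z^d}$ be i.i.d.\ centered Cauchy variables with scale $1/\sqrt2$, and for $\epsilon>0$ put
\[
G_{V+\ii\epsilon}=\Big(V+\ii\epsilon+\tfrac1\lambda(-\Delta-E)\Big)^{-1},\qquad
W_{x,y}=\Big|\Big(\tfrac{\ii}{\sqrt2}+\tfrac1\lambda(-\Delta-E)\Big)^{-1}_{x,y}\Big|^2 .
\]
His Conjecture 1 places the Anderson model between the $\H^{2|2}$-models with conductances $r_0W$ and $W$. His main theorem \cite[Theorem 3]{S} concerns the conductances $rW$ for fixed $r>0$. It gives delocalization for $d\ge3$ and $E\in(0,4d)\setminus(4\Z\cup\{2d\})$, when $\lambda$ is below an unspecified $\lambda_0(E,r)$. It gives localization for $E\notin[0,4d]$ and $\lambda<\lambda_1(E,r)$, and also when $E+\ii\lambda/\sqrt2$ is far from $[0,4d]$.

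\subsection*{What we prove: the whole phase diagram, up to constants}
Let $E_*=\min(E,4d-E)$ be the signed distance to the band edges, and set
\[
\kappa(E,\lambda)=
\begin{cases}
(E_*/\lambda)^{d-1}&\text{if }E_*\ge\lambda,\\[1mm]
\dfrac{\lambda^2}{(E_*^2+\lambda^2)(1+E_*^2+\lambda^2)}&\text{if }E_*<\lambda .
\end{cases}
\]
Theorem \ref{main} states that for $d\ge3$ the model with conductances $rW$ is delocalized if $r\kappa\ge C_*$, and exponentially localized if $r\kappa\le c_*$. The two constants depend only on $d$. Thus, uniformly in $E\in\R$ and $\lambda>0$, the critical value of $r$ satisfies
\[
\frac1{r_c(E,\lambda)}\asymp\kappa(E,\lambda)\asymp\sum_{v\in\Z^d}|v|^d\,W_{0,v}.
\]
Theorem \ref{anderson} states that the Anderson model itself is exponentially localized if $\kappa\le c_*$. We do not prove the conjecture, and we do not prove delocalization for the Anderson model; see Section \ref{s_disc}.

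\subsection*{Methods and earlier work}
The proof of delocalization in \cite{S} looks for large complete bipartite graphs on which $W$ is bounded below. It needs a single dominant stationary point in the asymptotics of the free Green function, which fails at $E=2d$. We show that a lower bound on an \emph{arbitrary} set of positive density is enough. We integrate out well chosen vertices and obtain a block model with random conductances. We then compare it with the Edge Reinforced Random Walk \cite{DST}, through a strengthening of Poudevigne's monotonicity theorem \cite{P}. The block reduction is the one of \cite{S}, and the counting of popular differences is standard in additive combinatorics \cite{TV}.

For localization, the one-step fractional moment bound \cite{AM,A,CZ} used in \cite{S} is not sharp for spread-out conductances. Even with the best exponent it loses a logarithm of the range. We replace it by a scale invariant finite volume inequality in the spirit of \cite{ASFH}, iterated as in Gou\'er\'e's argument for continuum percolation \cite{G}. One proof covers both models. Other non local conductances were studied in \cite{DMR} (slowly decaying) and \cite{WZ} (hierarchical).

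\subsection*{Organisation of the paper}
Section \ref{s_beta} recalls the $\beta$ potential and proves the new monotonicity property. Section \ref{s_main} states the two theorems and proves delocalization. Section \ref{s_loc} proves localization, and Section \ref{s_disc} lists what remains open. The free Green function is estimated in Appendix \ref{app}. Throughout, $|v|$ is the sup norm.

\section{The $\beta$ potential}\label{s_beta}
\subsection{Definitions and known results}
In this section $W$ is any symmetric matrix with non-negative coefficients on a set $\cV$. We write $H_\beta=\beta-W$, $G_\beta=H_\beta^{-1}$ and $G^U=((H_\beta)_{U,U})^{-1}$. Diagonal coefficients of $W$ only shift $\beta$. When $(H_\beta)_{U,U}>0$, the matrix $G^U$ is a sum over paths with non-negative terms, so it is non-decreasing in $W$ and in $U$.

\begin{theoA}[\cite{STZ,SZ,LW}]\label{tA}
Let $\cV$ be finite and $\eta\in\R_+^\cV$. Then
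\[
\nu_\cV^{W,\eta}(d\beta)=\frac{\mathbf 1_{H_\beta>0}}{(2\pi)^{|\cV|/2}\sqrt{\det H_\beta}}\,
e^{-\frac12\langle1,H_\beta1\rangle-\frac12\langle\eta,G_\beta\eta\rangle+\langle\eta,1\rangle}d\beta
\]
is a probability measure. For $U\subset\cV$, the law of $\beta_U$ is $\nu_U^{W,\hat\eta}$ with $\hat\eta=\eta_U+W_{U,U^c}1$. Given $\beta_U$, the law of $\beta_{U^c}$ is $\nu_{U^c}^{\check W,\check\eta}$, where
\[
\check W=W_{U^c,U^c}+W_{U^c,U}G^UW_{U,U^c},\qquad\check\eta=\eta_{U^c}+W_{U^c,U}G^U\eta_U .
\]
\end{theoA}

Let now $\cV$ be countable and let $W$ have finite row sums. There is a unique law $\nu^W$ whose marginal on each finite $\Lambda$ is $\nu_\Lambda^{W,\eta}$ with $\eta=W_{\Lambda,\Lambda^c}1$. We denote its expectation by $\E^W$. We set $\psi_\Lambda=G^\Lambda\eta$ on $\Lambda$ and $\psi_\Lambda=1$ elsewhere.

\begin{theoA}[\cite{SZ,BLPS}, see {\cite[Section 3.2]{S}}]\label{tB}
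On an infinite connected graph, as $\Lambda\uparrow\cV$, $G^\Lambda$ increases to a finite limit $\hat G_\beta$, and $\psi_\Lambda(x)$ is a non-negative martingale with limit $\psi(x)$. If $W$ is translation invariant on $\Z^d$, then either $\psi=0$ a.s.\ or $\psi>0$ a.s.
\end{theoA}

The second case is called \emph{delocalized}. It is the case where the VRJP is transient.

\begin{theoA}[\cite{P,BLPS}]\label{tC}
For finite $\Lambda$, $\E^W(\psi_\Lambda(x)\wedge1)$ is non-decreasing in $W$.
\end{theoA}

By Theorem \ref{tB} the same quantity is non-increasing in $\Lambda$.

\begin{lemA}[{\cite[Lemma 1]{S}}]\label{tD}
Let a finite set $\cV$ be partitioned into blocks $B_x$. Suppose that $W_{i,j}=w_{x,y}$ and $\eta_i=n_x$ for $i\in B_x$, $j\in B_y$. Then the average of $G_\beta\eta$ over $B_x$ has the law of $(\tilde G\tilde\eta)_x$ in the model with $\tilde W_{x,y}=|B_x||B_y|w_{x,y}$ and $\tilde\eta_x=|B_x|n_x$.
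\end{lemA}

\begin{theoA}[\cite{DST,ST,SZ}]\label{tE}
Let $d\ge3$. There is an integer $a=a(d)$ such that $\psi>0$ a.s.\ when the nearest neighbor edges of $\Z^d$ carry i.i.d.\ $\mathrm{Gamma}(a,1)$ conductances.
\end{theoA}

Indeed, the VRJP with these conductances is the Edge Reinforced Random Walk with initial weight $a$ \cite{ST}. It is transient for large $a$ \cite{DST}, and transience means $\psi>0$ \cite[Theorem 1]{SZ}.

\subsection{Complete monotonicity in each conductance}
The next lemma strengthens Theorem \ref{tC}. The reduction to two vertices is Poudevigne's.

\begin{lemma}\label{l_cm}
Let $\cV$ be finite, $x\in\cV$, and let $f:\R_+\to[0,1]$ be continuous and convex. Let $w$ be one of the coefficients $W_{i,j}=W_{j,i}$, $i\ne j$, or $\eta_i$, the others being fixed. There is a finite positive measure $\mu$ on $\R_+$ such that
\[
\E_{\nu_\cV^{W,\eta}}f\big((G_\beta\eta)_x\big)=\int e^{-wt}\mu(dt),\qquad w>0 .
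\]
\end{lemma}

\begin{proof}
Write $\psi=G_\beta\eta$ and take first $w=W_{1,2}$. Condition on $\beta$ outside $\{1,2\}$, whose law does not depend on $w$. Then $\psi_x$ is an affine function of $(\psi_1,\psi_2)$ with coefficients independent of $w$. The pair $(\psi_1,\psi_2)$ comes from a two-vertex model with conductance $w+w_0$ and boundary terms $n_1,n_2$, where $w_0,n_1,n_2\ge0$ do not depend on $w$. We may assume $n:=n_1+n_2>0$, since otherwise $\psi_1=\psi_2=0$. Put
\[
s=n_1\psi_1+n_2\psi_2,\quad y=\frac{\psi_1}{\psi_2},\quad v=\sqrt y-\frac1{\sqrt y},\quad\tilde w=w+w_0+\frac{n_1n_2}s .
\]
In the two-vertex model $\beta_1=((w+w_0)\psi_2+n_1)/\psi_1$, and symmetrically for $\beta_2$. Hence
\[
\det H_\beta=\frac{s\tilde w}{\psi_1\psi_2},\qquad
d\beta=\det H_\beta\,\frac{d\psi_1d\psi_2}{\psi_1\psi_2}=\det H_\beta\,\frac{ds}s\frac{dy}y ,
\]
and the law of $(s,y)$ is
\[
\frac1{2\pi}\,s^{-3/2}e^{-\frac{(s-n)^2}{2s}}\,ds\;
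\sqrt{\tilde w}\,e^{-\tilde wv^2/2}\Big(n_1\sqrt y+\frac{n_2}{\sqrt y}\Big)\frac{dy}y .
\]
Add the contributions of $y$ and $1/y$, and use $2\,dv=(\sqrt y+1/\sqrt y)\,dy/y$. We find that the law of $s$ does not depend on $w$, and that given $s$, $|v|$ is distributed as $|Z|/\sqrt{\tilde w}$ with $Z$ standard normal. Given $(s,|v|)$, the vector
\[
(\psi_1,\psi_2)=\frac{s\,(\sqrt y,1/\sqrt y)}{n_1\sqrt y+n_2/\sqrt y}
\]
takes two values on the line $n_1\psi_1+n_2\psi_2=s$, with probabilities proportional to the denominator. Its mean is $(s/n,s/n)$, and both values move away from the mean as $|v|$ grows. By convexity $\Phi(|v|):=\E(f(\psi_x)\mid s,|v|)$ is non-decreasing. So
\begin{equation}\label{Phi}
\E f(\psi_x)=\E\,\Phi\big(|Z|/\sqrt{w+w_1}\big),
\end{equation}
where the random pair $(\Phi,w_1)$ is independent of $Z$, $w_1\ge0$, and the law of the pair does not depend on $w$.

If $w=\eta_1$, condition on $\beta$ outside $\{1\}$. Then $y=\psi_1$ has a law proportional to $e^{-(w+w_1)v^2/2}y^{-1/2}\,dy/y$. Given $|v|$ it takes two values and has mean $1$, so \eqref{Phi} holds again.

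Finally write $\Phi(u)=\Phi(0)+\int\mathbf 1_{u>u'}\,d\Phi(u')$ in \eqref{Phi}, and use
\[
\P\big(|Z|>u'\sqrt{w+w_1}\big)=\frac2\pi\int_0^{\pi/2}\exp\Big(-\frac{u'^2(w+w_1)}{2\sin^2\theta}\Big)d\theta .\qedhere
\]
\end{proof}

\begin{corol}\label{c_lap}
Let $d\ge3$. There is $c_0=c_0(d)>0$ with the following property. Let $(\xi_e)$ be independent positive conductances on the nearest neighbor edges of $\Z^d$, such that $\E e^{-t\xi_e}\le(1+t)^{-a}$ for all $t\ge0$. Then $\E\,\E^\xi(\psi_\Lambda(0)\wedge1)\ge c_0$ for every finite $\Lambda$.
\end{corol}

\begin{proof}
Apply Lemma \ref{l_cm} to $f(t)=1-t\wedge1$. Replacing one $\xi_e$ by an independent $\mathrm{Gamma}(a,1)$ variable does not increase $\E\,\E^\xi(\psi_\Lambda(0)\wedge1)$. Do this for each edge touching $\Lambda$, and use Theorems \ref{tB} and \ref{tE}.
\end{proof}

\section{The phase diagram}\label{s_main}
\subsection{Main theorems}
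Here $W$ and $\kappa=\kappa(E,\lambda)$ are as in the introduction.

\begin{theorem}\label{main}
Let $d\ge3$. There are constants $0<c_*<C_*$, depending only on $d$, such that for all $E\in\R$, $\lambda>0$ and $r>0$ the following holds under $\nu^{rW}$.

(i) {\bf(Delocalization.)} If $r\kappa\ge C_*$, then $\psi>0$ a.s., and for $0<p\le1$
\[
\E(\psi(0)^p)\ge\E(\psi(0)\wedge1)\ge c_*(\lambda\wedge1)^d .
\]

(ii) {\bf(Localization.)} If $r\kappa\le c_*$, then $\psi=0$ a.s., and there are $C,\mu>0$, depending on $d,E,\lambda,r$, such that
\[
\E\big(\hat G_\beta(0,x)^{1/4}\big)\le Ce^{-\mu|x|},\qquad\E\big(\psi_{[-n,n]^d}(0)^{1/4}\big)\le Ce^{-\mu n}.
\]
\end{theorem}

\begin{remark}
For each $r>0$ there is thus $M=M(d,r)$ such that the model is delocalized for all $E\in[M\lambda,4d-M\lambda]$, and exponentially localized if $E\notin[-M\lambda,4d+M\lambda]$ or $\lambda\ge M$. For $d\ge3$ this contains both parts of \cite[Theorem 3]{S}.

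The order $\lambda$ cannot be improved. For $r\le c_*$ the transition lies inside the band, between $E_*=(c_*/r)^{1/(d-1)}\lambda$ and $E_*=(C_*/r)^{1/(d-1)}\lambda$. For large $r$ and $\lambda\le r^{-1/2}$ it lies outside the band, at $-E_*\asymp\sqrt r\,\lambda$.
\end{remark}

\begin{theorem}\label{anderson}
Let $d\ge3$. The constant $c_*$ can be chosen so that, whenever $\kappa(E,\lambda)\le c_*$, there are $C,\mu,\epsilon_0>0$ with
\begin{equation}\label{fm}
\sup_{0<\epsilon\le\epsilon_0}\E\big(|G_{V+\ii\epsilon}(x,y)|^{1/2}\big)\le Ce^{-\mu|x-y|}.
\end{equation}
In particular:

(i) for $r_1=C_*/c_*$, \eqref{fm} holds at every $(E,\lambda)$ at which the $\H^{2|2}$-model with conductances $r_1W$ is not delocalized;

(ii) for $M=c_*^{-1/2}$ and every $\lambda>0$, the spectrum of $-\Delta+\lambda V$ is a.s.\ pure point outside $[-M\lambda,4d+M\lambda]$.
\end{theorem}

Theorem \ref{main} follows from two general criteria and one estimate. In the criteria, $W$ is any summable translation invariant family of conductances on $\Z^d$, and
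\[
\cK(W)=\sum_v|v|^dW_{0,v}.
\]

\begin{proposition}\label{p_deloc}
For $d\ge3$ and $\alpha>0$ there is $K=K(d,\alpha)$ with the following property. Let $W$ be invariant under permutations and sign changes of the coordinates. Suppose that for some $L\ge1$ and some set $A\subset[-L,L]^d\setminus\{0\}$ of at least $\alpha L^d$ lattice points,
\[
W_{0,v}\ge KL^{-2d}\qquad\text{for all }v\in A .
\]
Then $\E^W(\psi(0)\wedge1)\ge c_0(5L)^{-d}$.
\end{proposition}

\begin{proposition}\label{p_loc}
There is $\delta_d>0$ such that the conclusions of Theorem \ref{main} (ii) hold under $\nu^W$ whenever $W_{0,v}$ decays exponentially and $\cK(W)\le\delta_d$.
\end{proposition}

\begin{lemma}\label{l_green}
Let $d\ge3$ and let $W$ be as in the introduction. With constants $c,C>0$ depending only on $d$:

(a) $\cK(W)\le C\kappa$;

(b) there are $L\in[1,C/(\lambda\wedge1)]$ and $A\subset[-L,L]^d\setminus\{0\}$ such that $|A|\ge cL^d$ and $W_{0,v}\ge c\kappa L^{-2d}$ for all $v\in A$.
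\end{lemma}

\begin{proof}[Proof of Theorem \ref{main}]
Part (i) follows from Lemma \ref{l_green} (b), Proposition \ref{p_deloc} applied to $rW$, and the dichotomy in Theorem \ref{tB}. Since $W$ decays exponentially by the Combes--Thomas estimate \cite[Theorem 10.5]{AW}, part (ii) follows from Lemma \ref{l_green} (a) and Proposition \ref{p_loc}.
\end{proof}

\subsection{Delocalization: proof of Proposition \ref{p_deloc}}
We will find $K_1$ and $L_0$, depending on $d$ and $\alpha$, such that $K=K_1$ works for $L\ge L_0$. Then $K=\max(K_1,aL_0^{2d})$ works for all $L$. Indeed, the images of any $v\in A$ under the symmetries span $\R^d$. So if $L\le L_0$ the graph contains a copy of $\Z^d$ through $0$ with conductances at least $a$. As $e^{-at}\le(1+t)^{-a}$, Theorem \ref{tC} and Corollary \ref{c_lap} apply.

From now on $L$ is large, and $c,C$ depend on $d$ and $\alpha$ but not on $K_1$. We use twice the following consequence of Hall's theorem:

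\smallskip\noindent
(H) \emph{If each set of a family of finite sets has at least $s$ points, and no point lies in more than $M$ of them, then they have pairwise disjoint subsets of size $\lfloor s/M\rfloor$.}

\medskip\noindent{\bf Step 1: a bipartite subgraph.}
Fix an integer $q$ with $(3/q)^d\le\alpha/2$. At most half of $A$ lies in $q\Z^d$. Passing to a subset, we may assume that $A$ lies in a single non-zero class modulo $q\Z^d$, and that $N:=|A|\ge cL^d$. Put
\[
D=|A-A|\le(5L)^d\le CN,\qquad\rho=K_1L^{-2d}.
\]
Let $\overline W_{i,k}=\overline W_{k,i}=\rho$ if $i\in q\Z^d$ and $k\in i+A$, and let $\overline W$ vanish otherwise. Then $\overline W\le W$.

\medskip\noindent{\bf Step 2: a coarse lattice.}
Since $\sum_v|A\cap(A+v)|=N^2$, at least $N/2$ vectors $v\in A-A$ satisfy $|A\cap(A+v)|\ge N^2/(2D)$. At most $C(\delta L+1)L^{d-1}$ of them lie within Euclidean distance $\delta L$ of a given proper subspace. So for a small $\delta=\delta(d,\alpha)$ we can choose among them $v_1,\dots,v_d$, each at distance at least $\delta L$ from the span of the previous ones.

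For $x\in\Z^d$ put $t_x=\sum_jx_jv_j\in q\Z^d$. Then $|t_x|\ge cL|x|$, so each point lies in at most $C$ of the cubes $t_x+[-2L,2L]^d$. By (H) there are pairwise disjoint sets
\[
U_e\subset(A+t_x)\cap(A+t_y),\qquad|U_e|=n\ge cN,
\]
indexed by the nearest neighbor edges $e=\{x,y\}$ of $\Z^d$.

For $x\in\Z^d$ and $\mathbf k=(k_e)_{e\ni x}\in(A+t_x)^{2d}$, let
\[
\cN(\mathbf k)=\bigcap_{e\ni x}(k_e-A)\subset t_x+(A-A)\subset q\Z^d
\]
be the set of common $\overline W$-neighbors. Call $\mathbf k$ \emph{bad} if $|\cN(\mathbf k)|\le\tau N$. The set $(A+t_x)^{2d}$ splits into at most $D^{2d-1}$ classes under simultaneous translation of the entries. The class of $\mathbf k$ has exactly $|\cN(\mathbf k)|$ elements, because $\mathbf k+u\in(A+t_x)^{2d}$ if and only if $t_x-u\in\cN(\mathbf k)$. So there are at most $\tau ND^{2d-1}$ bad tuples. We fix $\tau=\tau(d,\alpha)>0$ so that their proportion in $\prod_{e\ni x}U_e$ is less than $4^{-2d}$.

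\medskip\noindent{\bf Step 3: choosing one vertex in each $U_e$.}
Let $\Lambda_0$ be a finite set containing $A-A$. Take a box $\Lambda\ni0$ so large that $t_y+(A-A)$ misses $\Lambda_0$ for all $y\notin\Lambda$. Let $\Lambda^+$ consist of $\Lambda$ and its neighbors, and let $\cU$ be the union of the $U_e$ over the edges touching $\Lambda^+$. No $\overline W$-edge joins two points of $\cU$. By Theorem \ref{tA}, under $\nu^{\overline W}$ the $(\beta_k)_{k\in\cU}$ are therefore i.i.d.\ with density
\begin{equation}\label{dens}
(2\pi\beta)^{-1/2}\exp\Big(-\frac\beta2-\frac{w^2}{2\beta}+w\Big),\qquad w=\rho N .
\end{equation}
We have $w\le1$ for $L\ge L_0(K_1)$.

We treat the edges touching $\Lambda^+$ in a fixed order and choose $k_e\in U_e$ as follows. Let $\pi_x$ be the proportion of bad tuples among the elements of $\prod_{e\ni x}U_e$ which agree with the earlier choices. By Markov's inequality, for $e=\{x,y\}$ at least half of the points of $U_e$ would multiply neither $\pi_x$ nor $\pi_y$ by more than $4$. Take the first $m=\lceil n/2\rceil$ of these in lexicographic order, and let $k_e$ be the one with the smallest $\beta$.

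The list of $m$ points depends only on the values of $\beta$ on earlier sets $U_{e'}$. So the $\beta_{k_e}$ are independent, and each is the minimum of $m$ independent variables with density \eqref{dens}. At the end $\pi_x<1$ for all $x\in\Lambda^+$, which means that the chosen tuples are not bad. By (H) there are pairwise disjoint blocks
\[
B_x\subset\cN\big((k_e)_{e\ni x}\big),\qquad x\in\Lambda^+,
\]
of a deterministic size $b\ge cN$. They are disjoint from $\cU$. We set $\xi_e=b^2\rho^2/\beta_{k_e}$.

\medskip\noindent{\bf Step 4: the law of $\xi_e$.}
A variable with density \eqref{dens} satisfies
\[
\P(\beta\ge u)\le\exp\big(-c\sqrt u\,e^{-w^2/u}\big),\qquad u>0 .
\]
For $u\le1$ this follows by integrating the density over $[u/2,u]$. For $u\ge1$ it follows from $\P(\beta\ge u)\le\min(1-c,Ce^{-u/2})$. Since $mb\rho\ge cK_1$ and $N/b\le C$, we get
\[
\P(\xi_e\le s)\le\exp\big(-cK_1s^{-1/2}e^{-Cs}\big).
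\]
Fix $K_1$ so that this is at most $(s/2a)^a$ for $0<s\le2a$. Then $\xi_e$ stochastically dominates $2a\max_{j\le a}Y_j\ge2\sum_{j\le a}Y_j$, where the $Y_j$ are i.i.d.\ uniform on $[0,1]$. Hence
\[
\E e^{-t\xi_e}\le\Big(\frac{1-e^{-2t}}{2t}\Big)^a\le(1+t)^{-a},
\]
the last inequality being equivalent to $\tanh t\le t$.

\medskip\noindent{\bf Step 5: conclusion.}
Condition on $\beta_\cU$. By Theorem \ref{tA}, the restriction of $\psi_{\Lambda_0\cup\cU}$ to $\cU^c$ is distributed as $\psi_{\Lambda_0\setminus\cU}$ for the conductances
\[
\check W_{i,j}=\overline W_{i,j}+\sum_{k\in\cU}\overline W_{i,k}\overline W_{k,j}/\beta_k .
\]
Let $W'_{i,j}=\rho^2/\beta_{k_e}$ if $i\in B_x$, $j\in B_y$ and $e=\{x,y\}$ touches $\Lambda$, and let $W'$ vanish otherwise. Then $W'\le\check W$. The set $\Lambda'=(\Lambda_0\setminus\cU)\cup\bigcup_{x\in\Lambda}B_x$ meets no block $B_y$ with $y\notin\Lambda$, and $B_0\subset A-A$. Monotonicity in the domain and in the conductances, followed by Lemma \ref{tD}, gives
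\[
\sum_{i\in A-A}\E^{\check W}(\psi_{\Lambda_0\setminus\cU}(i)\wedge1)
\ge\E^{W'}\Big(1\wedge\frac1b\sum_{i\in B_0}\psi_{\Lambda'}(i)\Big)=\E^\xi(\psi_\Lambda(0)\wedge1).
\]
We average over $\beta_\cU$ and use Step 4 and Corollary \ref{c_lap}:
\[
\sum_{i\in A-A}\E^W(\psi_{\Lambda_0}(i)\wedge1)\ge\sum_{i\in A-A}\E^{\overline W}(\psi_{\Lambda_0\cup\cU}(i)\wedge1)\ge c_0 .
\]
Letting $\Lambda_0\uparrow\Z^d$ yields $D\,\E^W(\psi(0)\wedge1)\ge c_0$.\qed

\section{Localization for the two models}\label{s_loc}
\subsection{A common setting}
Fix translation invariant conductances $W$ on $\Z^d$. A \emph{$W$-system} consists of a finite set $\cV\subset\Z^d$, a symmetric matrix $T$ on $\cV$ and a random potential $\beta$. It is of one of two types, each with its own \emph{mass} $\m$ for matrices.
\begin{itemize}
\item[(S)] $T=W_{\cV,\cV}$, and $\beta$ has law $\nu_\cV^{W',\eta'}$ for some $W'\ge W$ and $\eta'\ge0$. All matrices have non-negative entries, and $\m(P)=\sum P_{i,j}$.
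\item[(A)] $T$ is complex, has operator norm less than $1$, and $|T_{i,j}|^2\le W_{i,j}$ for $i\ne j$. The $\beta_i$ are i.i.d.\ uniform on the unit circle, and $\m(P)=\sum|P_{i,j}|^2$.
\end{itemize}
The restriction of a $W$-system to a subset is a $W$-system. This remains true conditionally on any coordinates of $\beta$ outside the subset, by Theorem \ref{tA} for type (S). That is the reason for allowing $W'\ge W$.

For disjoint $U,X,B\subset\cV$, let $\cF_U=\sigma(\beta_i,\,i\in U)$ and
\[
G^U=((\beta-T)_{U,U})^{-1},\quad T^U=T_{U^c,U^c}+T_{U^c,U}G^UT_{U,U^c},\quad\cC_U(X,B)=\m(T^U_{X,B}).
\]
Thus $\cC_U(X,B)$ is the effective conductance from $X$ to $B$ through $U$. It is symmetric in $X,B$ and additive in $X$. If $M$ is disjoint from $U,X,B$ and $\check G=((\beta-T^U)_{M,M})^{-1}$, block inversion gives
\begin{equation}\label{schur}
T^{U\cup M}_{X,B}=T^U_{X,B}+T^U_{X,M}\check G\,T^U_{M,B},\qquad
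(G^{U\cup M}T_{U\cup M,B})_{M,B}=\check G\,T^U_{M,B}.
\end{equation}

\begin{lemma}\label{l_apriori}
For $\cF_U$-measurable matrices $P,P'$ of suitable sizes and $0<s<\frac12$,
\begin{align}
\E\big(\m(P'+P\check G\,T^U_{M,B})\mid\cF_U\big)&\le\m(P')+\m(P),\label{ap1}\\
\E\big(\m(P\check GP')^s\mid\cF_U\big)&\le C_s\,\m(P)^s\m(P')^s.\label{ap2}
\end{align}
In particular, by \eqref{schur} and symmetry,
\begin{equation}\label{ap3}
\E\big(\cC_{U\cup M}(X,B)\mid\cF_U\big)\le\cC_U(X\cup M,B).
\end{equation}
\end{lemma}

For type (A), \eqref{ap2} is a form of the weak $L^1$ bound of \cite{AENSS}. It also appears in \cite{O2}, together with the description of Cauchy averages by uniform phases.

\begin{proof}
\emph{Type (S).} Given $\cF_U$, $\beta_M$ has law $\nu_M^{W'',\eta}$ with $W''\ge T^U_{M,M}$ and $\eta\ge T^U_{M,B}1$. Its Green function $G$ dominates $\check G$. For a probability vector $u$ and $t>0$, the normalization of $\nu_M^{W'',\eta+tu}$ reads
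\[
\E\exp\Big(-\frac{t^2}2\langle u,Gu\rangle-t\langle u,G\eta\rangle\Big)=e^{-t}.
\]
Dropping the first term and letting $t\to0$ gives $\E\langle u,G\eta\rangle\le1$, hence \eqref{ap1}. Dropping the second gives $\P(\langle u,Gu\rangle>t^{-2})\le3t$. Since $\langle u',Gu''\rangle\le\langle u,Gu\rangle$ for $u=(u'+u'')/2$, \eqref{ap2} follows.

\emph{Type (A).} For a vector $v$ on $U^c$ and $f=G^UT_{U,U^c}v$, we have $T(f\oplus v)=\beta f\oplus T^Uv$. Hence $T^U$ has norm less than $1$. Write $S=T^U_{M,M}$. Then $\check G=\sum_{j\ge0}(\bar\beta S)^j\bar\beta$ has conditional mean $0$. For a vector $u$ on $M$ and $f=\check Gu$ we have $\beta f=Sf+u$, so
\[
\|T^U_{B,M}f\|^2\le\|f\|^2-\|Sf\|^2=\|u\|^2+2\operatorname{Re}\langle u,Sf\rangle .
\]
The last term has mean $0$. Taking for $u$ the rows of $P$ and transposing gives \eqref{ap1}, since the cross term with $P'$ also has mean $0$.

For a unit vector $u$, the function $F(\zeta)=\langle u,(1-\zeta\bar\beta S)^{-1}u\rangle$ is analytic with non-negative real part on the closed unit disk, and $F(0)=1$. The mean value property for $F^{2s}$ bounds the mean of $|F|^{2s}$ on the circle by $1/\cos(\pi s)$. The law of $\beta_M$ is invariant under a common rotation. So polarization gives \eqref{ap2} when $P$ is a row and $P'$ a column. For general matrices, apply this to $Z^{\mathsf T}P$ and $P'Z'$, where $Z,Z'$ are independent standard complex Gaussian vectors. This suffices because $\E|Z^{\mathsf T}QZ'|^{2s}\ge c_s\m(Q)^s$ for any $Q$: the second moment of $Z^{\mathsf T}QZ'$ is $\m(Q)$ and its fourth moment is at most $4\m(Q)^2$.
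\end{proof}

\subsection{A finite volume inequality}
Let $\phi(t)=(t\wedge1)^{1/4}$. The functions $\phi$ and $\phi^2$ are concave, and for both types $\phi(\m(P+P'))\le\phi(\m(P))+\phi(\m(P'))$. For an integer $L\ge1$ put
\[
Q_x=(Lx+[0,L)^d)\cap\cV,\qquad Q_x^+=\bigcup_{|x'-x|\le1}Q_{x'},\qquad N_x=Q_x^+\setminus Q_x .
\]
Let $p(L)$ be the supremum of $\E\,\phi(\cC_{N_x}(Q_x,Q_y))$ over all $W$-systems and all $x,y$ with $|x-y|=2$. Set
\[
J(y)=p(L)^{1/2}\ \text{ if }|y|=2,\qquad
J(y)=\Big(L^d\sum_{|v|>(|y|-2)L}W_{0,v}\Big)^{1/4}\ \text{ if }|y|\ge3 .
\]
Fix a $W$-system and $B\subset\cV$. Let $q(x)=1$ if $Q_x$ meets $B$, and otherwise
\[
q(x)=\max\big\{\E\,\phi(\cC_U(Q_x,B)):\ U\subset\cV\setminus(Q_x\cup B)\big\}.
\]

\begin{lemma}\label{l_SL}
There is an absolute constant $C$ such that, if $Q_x^+\cap B=\emptyset$,
\[
q(x)\le C\sum_{y:\ |y-x|\ge2,\ Q_y\ne\emptyset}J(y-x)\Big(q(y)+\sum_{|x'-x|\le1}q(x')\Big).
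\]
\end{lemma}

\begin{proof}
Let $U$ attain the maximum. Restricting the system to $Q_x\cup U\cup B$ does not increase the right-hand side, so we assume $\cV=Q_x\cup U\cup B$. Write $X=Q_x$ and $N=N_x$. For $|y-x|\ge2$ put
\[
M=Q_y\setminus B,\qquad O=U\setminus(N\cup M),\qquad\alpha_y=\cC_N(X,Q_y).
\]
Given $\cF_O$, the restriction to $Q_x^+\cup Q_y$ is a $W$-system. By the definition of $p(L)$ when $|y-x|=2$, and by \eqref{ap3} and Jensen's inequality otherwise,
\begin{equation}\label{alpha}
\E(\phi(\alpha_y)^2\mid\cF_O)\le J(y-x)^2 .
\end{equation}
We now split $T^U_{X,B}$ according to the first exit from $Q_x^+$. By \eqref{schur}, $T^U_{X,B}=\sum_yD_y$ with
\[
D_y=T^N_{X,B}\mathbf 1_{Q_y}+T^N_{X,M}\,\check G\,T^{N\cup O}_{M,B},\qquad\check G=((\beta-T^{N\cup O})_{M,M})^{-1}.
\]
By \eqref{ap1},
\begin{equation}\label{Dy}
\E(\m(D_y)\mid\cF_{N\cup O})\le\alpha_y .
\end{equation}
If $Q_y$ meets $B$, this and \eqref{alpha} give $\E\,\phi(\m(D_y))\le J(y-x)q(y)$.

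Suppose that $Q_y$ misses $B$, and put $\gamma_y=\cC_{N\cup O}(Q_y,B)$. On the event $\{\alpha_y\le1\}$ we have
\begin{equation}\label{prod}
\E(\phi(\m(D_y))\mid\cF_{N\cup O})\le C\phi(\alpha_y)\phi(\gamma_y),
\end{equation}
by \eqref{ap2} if $\gamma_y\le1$ and by \eqref{Dy} if $\gamma_y>1$. Moreover $\E(\gamma_y\mid\cF_O)\le\cC_O(Q_y\cup N,B)$ by \eqref{ap3}. The conditional Cauchy--Schwarz inequality, \eqref{alpha} and the concavity of $\phi^2$ then give
\begin{align*}
\E\big(\phi(\alpha_y)\phi(\gamma_y)\big)&\le J(y-x)\,\E\,\phi(\cC_O(Q_y\cup N,B))\\
&\le J(y-x)\Big(q(y)+\sum_{|x'-x|\le1}q(x')\Big).
\end{align*}

It remains to deal with $\alpha_y>1$. For type (S), $T^N_{X,M}\le T^{N\cup O}_{X,M}$, so the transpose of \eqref{ap1} bounds the left-hand side of \eqref{Dy} by $\gamma_y$ as well. Hence \eqref{prod} holds everywhere, and summing over $y$ ends the proof.

For type (A), let $\Omega$ be the event that some $\alpha_y$ exceeds $1$. It belongs to $\cF_N$, and the contribution of $\Omega^c$ has just been bounded. The event $\Omega$ is independent of $\cF_{U\setminus N}$, and $\P(\Omega)^{1/2}\le\sum_yJ(y-x)$ by \eqref{alpha}. Conditioning on $\cF_{U\setminus N}$ and using Cauchy--Schwarz and \eqref{ap3} as above,
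\[
\E\big(\mathbf 1_\Omega\,\phi(\cC_U(X,B))\big)\le\P(\Omega)^{1/2}\,\E\,\phi(\cC_{U\setminus N}(Q_x^+,B))\le\sum_yJ(y-x)\sum_{|x'-x|\le1}q(x').\qedhere
\]
\end{proof}

\subsection{Exponential decay}
\begin{proposition}\label{p_sys}
There is $\delta_d>0$ such that, if $W$ decays exponentially and $\cK(W)\le\delta_d$, then for some $C,\mu>0$ every $W$-system satisfies
\[
\E\big(\m(G^\cV_{i,j})^{1/4}\big)\le Ce^{-\mu|i-j|},\qquad i,j\in\cV .
\]
\end{proposition}

\begin{proof}
Write $\cK=\cK(W)$, and note that $J(y)\le\cK^{1/4}$ for $|y|\ge3$, whatever $L$. We first show that
\begin{equation}\label{rec}
p(8L)\le C_1\big(p(L)^2+\cK^{1/4}\big),
\end{equation}
with $C_1\ge1$ depending only on $d$. Let $X,N,B$ be sets $Q_x,N_x,Q_y$ as in the definition of $p(8L)$, and restrict the system to their union. It contains a bounded number of non-empty cubes of side $L$. Let $q_n$ be the maximum of $q(x)$, at scale $L$, over the $x$ at distance at least $n$ from $\{y:Q_y\cap B\neq\emptyset\}$. Lemma \ref{l_SL} gives
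\[
q_n\le Cp(L)^{1/2}q_{n-2}+C\cK^{1/4},\qquad n\ge2 .
\]
Since $q_0\le1$ and $p(L)\le1$, four iterations give $q_8\le C(p(L)^2+\cK^{1/4})$. By additivity $\E\,\phi(\cC_N(X,B))\le8^dq_8$, which proves \eqref{rec}.

By \eqref{ap3}, $p(1)\le\cK^{1/4}$. If $4C_1^2\cK^{1/4}\le1$, induction gives $p(8^n)\le2C_1\cK^{1/4}$ for all $n$. As $W$ decays exponentially, $\sum_{|y|\ge3}e^{|y|}J(y)\to0$ when $L\to\infty$. So for $\delta_d$ small we can fix $L=8^n$ such that, with the constant of Lemma \ref{l_SL},
\[
C(3^d+1)\sum_{|y|\ge2}e^{|y|}J(y)\le\tfrac12 .
\]
Take $B=\{j\}\subset Q_{x_0}$ and $\Sigma=\max_xe^{|x-x_0|}q(x)$. For $|x-x_0|\ge2$, Lemma \ref{l_SL} gives $e^{|x-x_0|}q(x)\le\Sigma/2$. Hence $\Sigma\le e$.

Let $i\in Q_x$. By \eqref{ap2}, $\E(\m(G^\cV_{i,j})^{3/8})\le C$, so we may assume $x\ne x_0$. Put $t=e^{1-|x-x_0|}$, so that $q(x)\le t\le1$. With $M=Q_x$ and $U=\cV\setminus(M\cup B)$, \eqref{schur} gives
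\[
G^\cV_{i,j}=(\check G\,T^U_{M,B})_{i,j}\;G^\cV_{j,j}.
\]
By \eqref{ap2}, $\m(G^\cV_{i,j})=\cC_U(Q_x,B)\,\zeta_1\zeta_2$ with $\E\zeta_1^{1/4}\le C$ and $\E\zeta_2^{1/4}\le C$. Therefore
\[
\P(\m(G^\cV_{i,j})>t)\le\P(\cC_U(Q_x,B)>t^3)+\P(\zeta_1>1/t)+\P(\zeta_2>1/t)\le Ct^{1/4}.
\]
H\"older's inequality with the moment of order $3/8$ gives $\E(\m(G^\cV_{i,j})^{1/4})\le Ct^{1/12}$.
\end{proof}

\begin{proof}[Proof of Proposition \ref{p_loc}]
The marginal of $\nu^W$ on $\Lambda=[-n,n]^d$ is a $W$-system of type (S). The bound on $\hat G_\beta$ follows by monotone convergence. The bound on $\psi_\Lambda$ follows from $\psi_\Lambda(0)^{1/4}\le\sum_{i\in\Lambda,j\notin\Lambda}(G^\Lambda_{0,i}W_{i,j})^{1/4}$, and it implies $\psi=0$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{anderson}]
For $\epsilon>0$ put
\[
G_0=\Big(\tfrac\ii{\sqrt2}+\ii\epsilon+\tfrac1\lambda(-\Delta-E)\Big)^{-1},\qquad T=1-\ii\sqrt2\,G_0,\qquad\beta_x=\frac{V_x+\ii/\sqrt2}{V_x-\ii/\sqrt2}.
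\]
The matrix $T$ is symmetric, its norm is less than $1$ by the spectral theorem, and the $\beta_x$ are i.i.d.\ uniform on the circle. Let $W^*_{x,y}=2\sup_{0<\epsilon\le\epsilon_0}|G_0(x,y)|^2$. It decays exponentially by the Combes--Thomas estimate. For small $\epsilon_0$, dominated convergence and Lemma \ref{l_green} give $\cK(W^*)\le3\cK(W)\le C\kappa$, which is at most $\delta_d$ if $c_*$ is small. On each finite $\cV$ we thus have a $W^*$-system of type (A) to which Proposition \ref{p_sys} applies.

Let $D=(V-\ii/\sqrt2)\mathbf 1_\cV$ and $R_\cV=(G_0^{-1}+D)^{-1}$. Between matrices restricted to $\cV\times\cV$, the resolvent identity reads
\[
R_\cV=D^{-1}-D^{-1}(D^{-1}+G_0)^{-1}D^{-1},\qquad D^{-1}=\frac{\beta-1}{\ii\sqrt2},\qquad D^{-1}+G_0=\frac{\beta-T}{\ii\sqrt2}.
\]
So $|R_\cV(x,y)|\le2\sqrt2\,|G^\cV_{x,y}|$ for $x\ne y$ in $\cV$, and the diagonal has an extra term bounded by $\sqrt2$. As $\cV\uparrow\Z^d$, $R_\cV$ converges strongly to $G_{V+\ii\epsilon}$, because $\|R_\cV\|\le1/\epsilon$ and the finitely supported functions form a core. Fatou's lemma gives \eqref{fm}.

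If the model with conductances $r_1W$ is not delocalized, then $\kappa<c_*$ by Theorem \ref{main} (i). This proves (i). If $E_*<-M\lambda$, then $\kappa\le c_*$. The sum $\sum_y|G_{V+\ii\epsilon}(x,y)|^2$ increases as $\epsilon\downarrow0$, and its moment of order $1/4$ stays bounded by \eqref{fm}. So its limit is a.s.\ finite at each such $E$, and the Simon--Wolff criterion \cite{SW} gives (ii).
\end{proof}

\section{Discussion}\label{s_disc}
Theorem \ref{main} does not locate the transition inside the window $c_*<r\kappa<C_*$. Nor does it show that the decay is exponential for every $r<r_c$.

Theorem \ref{anderson} (i) is the comparison of phases suggested by the upper bound of \cite[Conjecture 1]{S}. It holds on $\Z^d$, with a constant $r_1(d)$ in place of $1$, and it is not an inequality between moments.

We have no counterpart for the lower bound of the conjecture. In view of Theorem \ref{main}, that bound predicts absolutely continuous spectrum for the Cauchy potential throughout $[M\lambda,4d-M\lambda]$, for some $M=M(d)$. This remains open. The delocalization theorem of \cite{O1} concerns the uniform potential, on an interval near the bottom of the band.

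\appendix
\section{The free Green function: proof of Lemma \ref{l_green}}\label{app}
The conductances are unchanged by $E\mapsto4d-E$, so we assume $E=E_*\le2d$. Let $z=E+\ii\lambda/\sqrt2$, and $\varepsilon(k)=2\sum_j(1-\cos k_j)\asymp|k|^2$ on $[-\pi,\pi]^d$. Then $W_{0,v}=\lambda^2|g(v)|^2$, where $\hat g=(\varepsilon-z)^{-1}$. There are three cases, each with its length $\ell$.
\begin{itemize}
\item[(I)] $E\ge\lambda$. Put $h=\sqrt E$, $\theta=\lambda/E$ and $\ell=h/\lambda=1/(h\theta)$. Then $\kappa=\theta^{1-d}=\lambda h^{d-2}\ell^d$.
\item[(II)] $E<\lambda$ and $|z|\le1$. Put $\ell=|z|^{-1/2}$. Then $\kappa\asymp\lambda^2\ell^4$.
\item[(III)] $E<\lambda$ and $|z|>1$. Put $\ell=1$. Then $\kappa\asymp\lambda^2|z|^{-4}$.
\end{itemize}
In all cases $c\le\ell\le C/(\lambda\wedge1)$. In (II) and (III), $|\varepsilon-z|\asymp|k|^2+|z|$.

\subsection*{Proof of (a)}
We show that for each integer $m\ge\lfloor d/2\rfloor$,
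\begin{equation}\label{mom}
\sum_v|v|^{2m}W_{0,v}\le C_m\,\kappa\,\ell^{2m-d}.
\end{equation}
This gives (a), because $t^d\le t^{2\lfloor d/2\rfloor}+t^{2\lceil d/2\rceil}$ for $t=|v|/\ell$. By Plancherel's formula and symmetry it suffices to bound $\lambda^2\int|\partial_1^m\hat g|^2$. Since $|\partial_1\varepsilon|\le C|k|$, the chain rule gives
\[
|\partial_1^m\hat g|\le C\sum_{j=1}^m|k|^{(2j-m)_+}|\varepsilon-z|^{-j-1}.
\]
In case (III) this is at most $C|z|^{-2}$. In case (II) it is at most $C(|k|+1/\ell)^{-m-2}$, whose square has integral at most $C\ell^{2m+4-d}$. This proves \eqref{mom} in these two cases.

In case (I), the region $\{\varepsilon\ge2E\}$ contributes in the same way at most $C\lambda^2h^{d-2m-4}=C\theta^{2m+1}\kappa\ell^{2m-d}$. On $\{\varepsilon<2E\}$ we have $|k|\le Ch$ and $|\varepsilon-z|\le Ch^2$, so $|\partial_1^m\hat g|\le Ch^m|\varepsilon-z|^{-m-1}$. For $d\ge3$ the density of states of $-\Delta$ at $t$ is at most $Ct^{(d-2)/2}$. Indeed, this is clear near $0$, and the density is bounded because its Fourier transform, of modulus $|J_0(2\,\cdot)|^d$, is integrable. So this region contributes at most $C\lambda^2h^{2m}h^{d-2}\lambda^{-2m-1}=C\kappa\ell^{2m-d}$.

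\subsection*{Proof of (b)}
In case (III), let $g_*$ be the maximum of $|g(v)|$ over $1\le|v|\le2$. The equation $(-\Delta-z)g=\delta_0$ at a neighbor of $0$ gives $|g(0)|\le C|z|g_*$. At $0$ it then gives $1\le C|z|^2g_*$. So we can take $L=2$ and a single point for $A$.

In cases (I) and (II), let $u(v)=\lambda\kappa^{-1/2}v_1\cdots v_d\,g(v)$. By \eqref{mom},
\begin{equation}\label{u}
\sum_v\big(1+|v|^2/\ell^2\big)|u(v)|^2\le C\ell^d ,
\end{equation}
and, up to a constant of modulus $d!$,
\[
\hat u=\lambda\kappa^{-1/2}\,\partial_1\varepsilon\cdots\partial_d\varepsilon\;(\varepsilon-z)^{-d-1}.
\]
We construct below a test function $F$ on $\Z^d$ such that
\begin{equation}\label{F}
|\langle F,u\rangle|\ge c\ell^d,\qquad\|F\|_2^2\le C\ell^d,\qquad|F(v)|\le C(\ell/|v|)^{(d-1)/2}\quad(v\ne0).
\end{equation}
Let us first conclude from this. We have $u(0)=0$. By Cauchy--Schwarz, the regions $|v|\le\delta\ell$ and $|v|>\ell/\delta$ contribute at most $C\sqrt\delta\,\ell^d$ to $\langle F,u\rangle$. Fix $\delta$ small and put $L=\ell/\delta$. Since $F$ is bounded on the remaining region, $\sum_{|v|\le L}|u(v)|\ge cL^d$. Together with \eqref{u}, this shows that $|u|\ge c$ on at least $cL^d$ points of $[-L,L]^d\setminus\{0\}$. At these points $W_{0,v}\ge\kappa|u(v)|^2L^{-2d}\ge c\kappa L^{-2d}$, as required.

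\emph{The test function in case (II).} Take $\hat F(k)=\ell^d\chi(\ell k)$, where $\chi\ge0$ is a fixed smooth bump supported in $[\delta',2\delta']^d$. For $\delta'$ small, on the support of $\hat F$ the argument of $\hat u$ varies by less than $1$, and $|\hat u|\ge c\ell^d$. As $F$ is a Schwartz function of $v/\ell$, \eqref{F} follows.

\emph{The test function in case (I).} The function $\varepsilon_h(p)=h^{-2}\varepsilon(hp)$ is smooth in $(h,p)$ up to $h=0$, where it equals $\sum_jp_j^2$. For each $h\in[0,\sqrt{2d}]$, the surface $\{\varepsilon_h=1\}$ has a point $p$ with $hp\in[0,\pi)^d$ at which all $\partial_j\varepsilon_h$ are positive and the Gaussian curvature is not zero.
\begin{itemize}
\item For $h^2<2d$, take the point with equal coordinates. There $\cos(hp_j)=1-h^2/(2d)>0$, so the Hessian is positive definite.
\item For $h^2=2d$, let $c_j=\cos(hp_j)$ be given by $c_1=-\frac12$ and $c_j=\frac1{2d-2}$ for $j\ge2$. The curvature is a non-zero multiple of
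\[
\sum_j(1-c_j^2)\prod_{i\ne j}c_i=\big(2(d-1)^2-2\big)\prod_ic_i\ne0 .
\]
\end{itemize}
For a smooth cutoff $\chi\ge0$ near such a point, set
\[
I_t(\xi)=\int_{\{\varepsilon_h=t\}}e^{\ii p\cdot\xi}\,\chi(p)\,\frac{d\sigma(p)}{\|\nabla\varepsilon_h(p)\|}.
\]
By compactness, finitely many cutoffs serve all $h$, with uniform constants: $\partial_j\varepsilon_h\ge c$ on the support of $\chi$, and for $|t-1|\le c$,
\[
c\le I_t(0)\le C,\qquad|I_t(\xi)|\le C|\xi|^{-(d-1)/2}.
\]
The last bound is the Fourier decay of a smooth measure on a hypersurface with non-vanishing Gaussian curvature \cite[Chapter VIII, Theorem 1]{St}. Let $\varphi\ge0$ be a fixed smooth bump supported in $[-\delta',\delta']$, and set
\[
\hat F(k)=h^{-d}\theta^{-(d+1)/2}\,\chi(k/h)\,\varphi\big((\varepsilon(k)-E)/\lambda\big).
\]
By the coarea formula,
\[
F(v)=(2\pi)^{-d}\,\theta^{-(d+1)/2}\int\varphi\big((t-1)/\theta\big)\,I_t(hv)\,dt .
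\]
This gives the pointwise bound in \eqref{F}, and also $\int\hat F\ge c\,\theta^{-(d-1)/2}$. In the same way $\int\hat F^2\le C(h\theta)^{-d}=C\ell^d$. Finally, for $\delta'$ small, on the support of $\hat F$ the argument of $\hat u$ varies by less than $1$, and
\[
|\hat u|\ge c\,\lambda\,\theta^{(d-1)/2}h^d\lambda^{-d-1}=c\,\theta^{(d-1)/2}\ell^d .
\]
Hence $|\langle F,u\rangle|\ge c\ell^d$.\qed

\footnotesize
\begin{thebibliography}{99}
\bibitem{A} M. Aizenman, Localization at weak disorder: some elementary bounds, \emph{Rev. Math. Phys.} 6 (1994).
\bibitem{AENSS} M. Aizenman, A. Elgart, S. Naboko, J. Schenker, G. Stolz, Moment analysis for localization in random Schr\"odinger operators, \emph{Invent. Math.} 163 (2006).
\bibitem{AM} M. Aizenman, S. Molchanov, Localization at large disorder and at extreme energies: an elementary derivation, \emph{Comm. Math. Phys.} 157 (1993).
\bibitem{ASFH} M. Aizenman, J. Schenker, R. Friedrich, D. Hundertmark, Finite-volume fractional-moment criteria for Anderson localization, \emph{Comm. Math. Phys.} 224 (2001).
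\bibitem{AW} M. Aizenman, S. Warzel, \emph{Random Operators}, Amer. Math. Soc., 2015.
\bibitem{BLPS} Q. Berger, A. Legrand, R. Poudevigne, C. Sabot, A random polymer approach to the weak disorder phase of the vertex reinforced jump process, preprint (2025).
\bibitem{CZ} A. Collevecchio, X. Zeng, A note on recurrence of the vertex reinforced jump process and fractional moments localization, \emph{Electron. J. Probab.} 26 (2021).
\bibitem{DMR} M. Disertori, F. Merkl, S. Rolles, Transience of vertex-reinforced jump processes with long-range jumps, arXiv:2305.07359.
\bibitem{DST} M. Disertori, C. Sabot, P. Tarr\`es, Transience of edge-reinforced random walk, \emph{Comm. Math. Phys.} 339 (2015).
\bibitem{DS} M. Disertori, T. Spencer, Anderson localization for a supersymmetric sigma model, \emph{Comm. Math. Phys.} 300 (2010).
\bibitem{DSZ} M. Disertori, T. Spencer, M. Zirnbauer, Quasi-diffusion in a 3D supersymmetric hyperbolic sigma model, \emph{Comm. Math. Phys.} 300 (2010).
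\bibitem{G} J.-B. Gou\'er\'e, Subcritical regimes in the Poisson Boolean model of continuum percolation, \emph{Ann. Probab.} 36 (2008).
\bibitem{LW} G. Letac, J. Weso{\l}owski, Multivariate reciprocal inverse Gaussian distributions from the Sabot--Tarr\`es--Zeng integral, \emph{J. Multivariate Anal.} 175 (2020).
\bibitem{O1} OpenAI, Absolutely continuous spectrum for weak-disorder Anderson models in dimensions at least three, preprint (2026), github.com/openai/math.
\bibitem{O2} OpenAI, Pure-point spectrum for the two-dimensional Anderson model at every positive disorder, preprint (2026), github.com/openai/math.
\bibitem{P} R. Poudevigne-Auboiron, Monotonicity and phase transition for the VRJP and the ERRW, \emph{J. Eur. Math. Soc.} 26 (2024).
\bibitem{S} C. Sabot, The $\H^{2|2}$-model and the Anderson model with Cauchy potential: similarities and a conjectured relation, arXiv:2611.27863.
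\bibitem{ST} C. Sabot, P. Tarr\`es, Edge-reinforced random walk, vertex-reinforced jump process and the supersymmetric hyperbolic sigma model, \emph{J. Eur. Math. Soc.} 17 (2015).
\bibitem{STZ} C. Sabot, P. Tarr\`es, X. Zeng, The vertex reinforced jump process and a random Schr\"odinger operator on finite graphs, \emph{Ann. Probab.} 45 (2017).
\bibitem{SZ} C. Sabot, X. Zeng, A random Schr\"odinger operator associated with the vertex reinforced jump process on infinite graphs, \emph{J. Amer. Math. Soc.} 32 (2019).
\bibitem{SW} B. Simon, T. Wolff, Singular continuous spectrum under rank one perturbations and localization for random Hamiltonians, \emph{Comm. Pure Appl. Math.} 39 (1986).
\bibitem{St} E. M. Stein, \emph{Harmonic Analysis}, Princeton University Press, 1993.
\bibitem{TV} T. Tao, V. Vu, \emph{Additive Combinatorics}, Cambridge University Press, 2006.
\bibitem{WZ} J. Wang, X. Zeng, VRJP recurrence and fractional-moment decay for the $H^{2|2}$ model's effective field on the hierarchical lattice, arXiv:2505.01337.
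\end{thebibliography}
\end{document}
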